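\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\langle 1\rangle}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ttimes}{\mathbin{\widetilde\times}}
\newcommand{\conn}{\mathbin{\#}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Iclass}{Theorem~\ref{T:classification}}
\newtheorem*{Isplit}{Theorem~\ref{T:splitting}}
\newtheorem*{Iforms}{Theorem~\ref{T:forms}}

\title[Nonorientable four-manifolds with fundamental group $\Z$]{Nonorientable four-manifolds with infinite cyclic fundamental group}
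\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a closed nonorientable topological $4$-manifold with infinite cyclic fundamental group is determined by its Euler characteristic, its Kirby--Siebenmann invariant, and whether $w_2$ vanishes. With exactly three exceptions, such a manifold contains a non-separating locally flat $3$-sphere. None of the exceptions is smoothable, which proves the nonorientable case of a conjecture of Friedl, Hambleton, Melvin and Teichner. The main step is to classify the nonsingular hermitian forms over $\Z[t,t^{-1}]$ for the involution $t\mapsto -t^{-1}$. As applications, we decide when Dehn's lemma holds for the fiber of a boundary $S^1\ttimes S^2$, and we show that a connected sum with any nonorientable $4$-manifold retains at most the rank, parity and Kirby--Siebenmann invariant of a simply connected summand.
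\end{abstract}
\maketitle

\section{Introduction}
A closed $3$-manifold with infinite cyclic fundamental group contains a non-separating $2$-sphere. We say that a closed $4$-manifold $X$ with $\pi_1(X)\cong\Z$ \emph{splits} if it has the analogous property, that of containing a non-separating $3$-sphere. Equivalently, $X$ is the connected sum of a simply connected manifold with $S^1\times S^3$ or with the nonorientable bundle $S^1\ttimes S^3$. Here and below, $4$-manifolds are connected and topological, and embeddings are locally flat.

If $X$ splits, then the equivariant intersection form on $\pi_2(X)$ is extended from the integers. Hambleton and Teichner~\cite{HT} found a definite form that is not extended, and hence an orientable manifold that does not split. Friedl, Hambleton, Melvin and Teichner showed that this manifold is not smoothable. They conjectured that every closed smooth $4$-manifold with fundamental group $\Z$ has an extended form~\cite[Conjecture~1.3]{FHMT}. For the orientable case, which we do not treat, see also~\cite{Kaw1,Kaw2} and the discussion in~\cite{CP}.

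For nonorientable manifolds, Wang~\cite{Wang} reduced the homeomorphism problem to the isometry problem for hermitian forms over $\La=\Z[t,t^{-1}]$ with the involution $\bar t=-t^{-1}$. The forms are understood stably, but the general cancellation theorems (see~\cite{Khan}) assume that hyperbolic summands are already present. To our knowledge, it was not even known whether there are finitely many such manifolds with a given Euler characteristic. Torres~\cite[discussion of Question~G]{Torres} has recently raised the possibility of a nonorientable counterexample to the conjecture above. We solve the classification problem.

\begin{Iclass}
Two closed nonorientable $4$-manifolds with fundamental group $\Z$ are homeomorphic if and only if they have the same Euler characteristic $\chi$, the same Kirby--Siebenmann invariant $\ks$, and $w_2$ vanishes for both or for neither. If $w_2\neq0$, the possible values are $\chi\geq1$ with either $\ks$. If $w_2=0$, they are $\chi\geq 0$ even with either $\ks$, except for $(\chi,\ks)=(0,1)$.
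\end{Iclass}

This may be compared with the classification by Hambleton, Kreck and Teichner~\cite{HKT} for fundamental group of order two. It contrasts with the orientable case, where there are infinitely many manifolds with fundamental group $\Z$ and $\chi=4$ \cite{FHMT}. It also answers the splitting question.

\begin{Isplit}
A closed nonorientable $4$-manifold with fundamental group $\Z$ splits unless it is one of the three manifolds with $w_2=0$, $\ks=1$ and $\chi\in\{2,4,6\}$. These three do not split. Every such manifold with $\ks=0$ is smoothable and splits, and so has an intersection form extended from the integers.
\end{Isplit}

The splitting question is related to the work of Ray and Ruberman~\cite{RR} on $4$-dimensional analogues of Dehn's lemma. Their idea in \cite[Theorem~2.3(2)]{RR} is that the equivariant intersection form can tell whether a null-homotopic, non-separating sphere in the boundary of a $4$-manifold bounds a ball. A ball would close up to a $3$-sphere and force the form to be extended. They apply this to the Hambleton--Teichner form. In Corollary~\ref{C:dehn} we apply the same test to nonorientable manifolds. For these, every form is isometric to its negative, so definiteness is no longer a source of examples. Its place is taken by the form
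\[
E=\begin{pmatrix}4&1+2z\\ 1+2z& z+z^2\end{pmatrix},\qquad z=t-t^{-1}.
\]
Write $H$ for the hyperbolic plane.

\begin{Iforms}
Every nonsingular hermitian form on a finitely generated free $\La$-module is isometric to $\one^n$, to $H^m$, or to $E\oplus H^{m-1}$.
\end{Iforms}

These forms are pairwise distinct, and $E_8\otimes\La\cong E\oplus H^3$ (Corollary~\ref{C:distinct}). Thus the three exceptional manifolds arise by removing copies of $S^2\times S^2$ from the connected sum of $S^1\ttimes S^3$ with Freedman's $E_8$-manifold.

The algebra borrows several classical ideas. Over $\Q$ we follow the proof of Harder's theorem on forms over polynomial rings (see~\cite{Lam}, and~\cite{Dj} for hermitian versions). We then remove one prime at a time by lifting elementary transformations, as Seshadri~\cite{Se} did for projective modules, using Kneser's neighboring lattices~\cite{Kn}. The form $E$ comes from the prime $1+t^2$, where one meets the non-Euclidean ring $\Z[2i]$.

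Sections~\ref{S:two} and~\ref{S:all} contain the algebra. In Section~\ref{S:manifolds} we prove the topological theorems and give two applications. The first determines exactly when Dehn's lemma holds for the fiber of $S^1\ttimes S^2$. The second concerns connected sums with nonorientable manifolds of arbitrary fundamental group.

\section{Forms of rank two}\label{S:two}
Throughout the paper, $\La$ carries the involution $\bar t=-t^{-1}$, and
\[
z=t+\bar t=t-t^{-1},\qquad \delta=t-\bar t=t+t^{-1},\qquad R=\Z[z].
\]
Then $\bar\delta=-\delta$ and $\delta^2=z^2+4$. The ring $\La$ is free over $R$ with basis $1,t$. From this we see that $R$ is the ring of self-conjugate elements, that the \emph{traces} $a+\bar a$ form the ideal $(2,z)$ of $R$, and that $\{a:\bar a=-a\}=\delta R$. The element $\delta$ is prime. Setting $t=i$ identifies $\La/\delta$ with $\Z[i]$, with \emph{trivial} involution, and maps $R$ onto $\Z[2i]$.

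A \emph{form} is a finitely generated free module $P$ with a nonsingular hermitian pairing $\lambda$, linear in the first variable. The ring is $\La$ unless we say otherwise. A form is \emph{even} if every $\lambda(x,x)$ is a trace, or equivalently has even coefficient of $t^0$. The matrix $E$ has determinant $-1$ and defines an even form; we denote its basis by $u_1,u_2$. We call the forms $\one^n$, $H^m$ and $E\oplus H^{m-1}$ \emph{standard}.

We use two facts from commutative algebra. First, a finitely generated reflexive module over $R$ or $\La$ is projective, since these rings are regular of dimension two, and it is therefore free~\cite{Se,Swan}. Second, a finitely generated free module over a unique factorization domain is the intersection of its localizations at the principal prime ideals.

\begin{lemma}\label{L:sums}
Every form $P$ is isometric to $-P$, and every form of rank one is isometric to $\one$. Moreover,
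\[
H\oplus\one\cong E\oplus\one\cong\one^3\qquad\text{and}\qquad E\oplus E\cong H^2.
\]
In particular, an orthogonal sum of standard forms is standard.
\end{lemma}

\begin{proof}
Multiplication by $t$ is an isometry from $P$ to $-P$, as $t\bar t=-1$. The only self-conjugate units are $\pm1$, which settles rank one. The isometry $H\oplus\one\cong\langle1,-1,1\rangle$ holds over $\Z$.

Suppose that $\lambda(x,x)=0$ and $\lambda(x,y)=1$ in some form. Then $x,y$ span an orthogonal summand. Replacing $y$ by $y+ax$ adds $a+\bar a$ to $\lambda(y,y)$, so we can make $\lambda(y,y)$ equal to $0$ or $1$. The summand is thus $H$ or $\langle1,-1\rangle$, and it is $H$ if the form is even.

In $E\oplus\langle-1\rangle$ the vector $x=(u_1,2)$ is isotropic and belongs to a basis, so such a $y$ exists. The complementary summand has rank one, whence $E\oplus\one\cong\one^3$. In $E\oplus-E$ put $x_k=(u_k,u_k)$ for $k=1,2$, and choose $y$ with $\lambda(x_1,y)=1$ and $\lambda(x_2,y)=0$. Then $x_1,y$ span a copy of $H$. Its orthogonal complement contains $x_2$, and is a second copy of $H$.
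\end{proof}

Forms of rank two will correspond to points of the projective line over $\Q(i)$. The group $\SL_2(R)$ acts on this line through its image in $\SL_2(\Z[2i])$.

\begin{lemma}\label{L:orbits}
Every point of $\Q(i)\cup\{\infty\}$ is in the $\SL_2(R)$-orbit of $\infty$, of $i$, or of $\frac12+i$.
\end{lemma}

\begin{proof}
Let $\Gamma\subseteq\SL_2(\Z[2i])$ be generated by the maps
\[
w\longmapsto w+c\det(v,w)\,v,\qquad v\in\Z[2i]^2,\quad c\in\Z[2i];
\]
compare the matrices of Cohn~\cite{Cohn}. Lifting $v$ and $c$ shows that $\Gamma$ lies in the image of $\SL_2(R)$. The subgroup $\Gamma$ is normal. It contains the elementary matrices, and hence $-I$, the translations by $\Z[2i]$, and the map $\xi\mapsto-1/\xi$. Put
\[
\rho=\begin{pmatrix}1+2i&1-2i\\ 2&-1-2i\end{pmatrix}\in\SL_2(\Z[2i]).
\]
Since $\rho^2=-I$, the set $G=\Gamma\cup\Gamma\rho$ is a group.

Consider a $G$-orbit that does not contain $\infty$. Choose a point $\xi=a/b$ in it, with $a,b\in\Z[i]$ coprime and $|b|$ minimal. After a translation, $x=|\operatorname{Re}\xi|\leq\frac12$ and $y=|\operatorname{Im}\xi|\leq1$. We have $|\xi|\geq1$, for otherwise $-1/\xi$ has a smaller denominator. Hence $1-y\leq1-y^2\leq x^2$. If $x>0$, then
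\[
(x-\tfrac12)^2+(1-y)^2\leq\tfrac14-x+x^2+x^4<\tfrac14 .
\]
The four points $\pm\frac12\pm i$ are congruent modulo $\Z[2i]$, so after another translation $|\xi-\frac12-i|<\frac12$. But then $\rho(\xi)$ has denominator $2a-(1+2i)b$, of modulus less than $|b|$. Therefore $x=0$ and $\xi=\pm i$.

We conclude that every point lies in $G\infty$ or $Gi$. Finally, $\rho(\infty)=\frac12+i$, while $\rho(i)=1+i$ lies in $\Gamma i$.
\end{proof}

\begin{theorem}\label{T:two}
Every form of rank two is isometric to $H$, $\one^2$ or $E$.
\end{theorem}

\begin{proof}
Let $P$ have rank two. A \emph{frame} of $P$ is a pair $e,f\in P$ with
\[
\lambda(e,e)=\lambda(f,f)=0,\qquad\lambda(e,f)=\delta .
\]

We first show that frames exist. After multiplying a basis vector by $t$ if necessary, the Gram matrix $A$ of $P$ has determinant $-1$. Define a conjugate-linear map $j\colon P\to P$ by $\lambda(x,y)=\det(x,jy)$. In coordinates $jy=J^{-1}A\bar y$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. So $j^2=J^{-1}AJ^{-1}A^T=-\det A=1$. Let $F=\ker(j-1)$. As the kernel of a map of free $R$-modules, $F$ is reflexive and hence free. It has rank two, because $P\otimes_R\Q(z)$ is the direct sum of the spans of $F$ and $\delta F$. The identity
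\[
\delta y=\bigl(ty+j(ty)\bigr)-\bar t\,(y+jy)
\]
shows that $\delta P\subseteq\La F$. Let $e,f$ be a basis of $F$. Both vectors are isotropic, and $d=\lambda(e,f)=\det(e,f)$ divides $\delta^2$. Also $\bar d=\lambda(f,e)=-d$, so $d=\delta r$ with $r\in R$ dividing $\delta$. No associate of $\delta$ is self-conjugate, so $r=\pm1$. Thus $e,\pm f$ is a frame.

Now let $e,f$ be any frame, and let $P_0=\La e+\La f$. Comparing Gram determinants shows that $\det(e,f)$ is a unit times $\delta$. So $P_0$ agrees with $P$ away from $\delta$, and has colength one in $P$ at $\delta$. It follows that $\delta P$ spans a line in $(P_0/\delta P_0)\otimes\Q=\Q(i)^2$. If $ae+bf$ spans this line, we call $a/b$ the \emph{slope} of the frame. The frame and its slope determine all the localizations of $P$, so two forms having frames of the same slope are isometric. A change of basis in $\SL_2(R)$ takes frames to frames, and acts on slopes as in Lemma~\ref{L:orbits}. It remains to find a standard form for each of the three orbits.

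If $g,h$ is the usual basis of $H$, then $\delta g,h$ is a frame of slope $\infty$.

Next take the form with basis $e,x$ and matrix $\left(\begin{smallmatrix}0&-1\\-1&-1\end{smallmatrix}\right)$, which is isometric to $\langle1,-1\rangle\cong\one^2$. The vectors $e$ and $f=\delta x-te$ form a frame. Since $\delta x=te+f$, its slope is $i$.

In $E$, put
\[
e=zu_1-2u_2,\qquad x=(1+z)u_1-2u_2,\qquad f=tx-u_2 .
\]
We compute that $\lambda(e,e)=\lambda(x,x)=0$, $\lambda(e,x)=-2$, $\lambda(e,u_2)=-z$ and $\lambda(x,u_2)=1+z$. Hence
\[
\lambda(f,f)=-z(1+z)+(z+z^2)=0,\qquad \lambda(e,f)=z-2\bar t=\delta .
\]
Since $\delta x=-(1+z)e+2f$, this frame has slope $-\frac12-i$, a translate of $\frac12+i$.
\end{proof}

\section{Forms of arbitrary rank}\label{S:all}
We compare a given form with a standard one over three successively smaller rings. We begin with rational coefficients, pass to $\La[\delta^{-1}]$ by treating the rational primes, and reach $\La$ by treating $\delta$.

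\begin{lemma}\label{L:rational}
A form $P$ of rank $n$ becomes isometric to $\one^n$ over $\Q[t,t^{-1}]$.
\end{lemma}

\begin{proof}
The ring $\Q[t,t^{-1}]$ is a principal ideal domain containing $\frac12$. So $P\otimes\Q\cong H^k\oplus L$, where $L$ has no nonzero isotropic vector. Note that $H\cong\langle1,-1\rangle\cong\one^2$ over this ring.

By the Birkhoff--Grothendieck factorization~\cite{HM}, a Gram matrix of $L$ can be written $A=A_+DA_-$, with $A_\pm$ invertible over $\Q[t^{\pm1}]$ (the polynomial ring in $t$, respectively in $t^{-1}$) and $D$ diagonal with entries $t^{d_r}$. The unit $\det A$ is self-conjugate and so constant, which gives $\sum d_r=0$. In the congruent matrix $A'=A_+^{-1}A(A_+^{-1})^*$, every entry of row $r$ involves only powers $t^m$ with $m\leq d_r$. If $d_r<0$, the self-conjugate entry $A'_{rr}$ must vanish, which is impossible. So all $d_r$ are zero, and the hermitian matrix $A'$ is constant. Thus $L$ is extended from a rational symmetric form $L_0$.

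Now set $t=i$. The symmetric form $P/\delta P$ is unimodular over $\Z[i]$, and its determinant $\pm1$ is a square. Its Hasse invariant is trivial at the complex place and at all odd primes. By Hilbert reciprocity it is also trivial at the one remaining prime $1+i$. By the Hasse--Minkowski theorem~\cite{OM}, this form is isometric to $\one^n$ over $\Q(i)$. Witt cancellation gives $L_0\otimes\Q(i)\cong\one^{n-2k}$.

If $n-2k\geq2$, there is a nonzero isotropic vector $x+iy$ with $x,y\in L_0$. Then $x\cdot x=y\cdot y$ and $x\cdot y=0$, so $x+ty$ is isotropic in $L$, a contradiction. If $L_0=\langle a\rangle$, then $a$ is a square in $\Q(i)$. Hence $\pm a$ is a rational square and $L\cong\one$.
\end{proof}

Next we recall the neighbor construction. Let $B$ be $\La$ or $\La[\delta^{-1}]$, and let $P,P'$ be forms over $B$ spanning the same hermitian space over $\Q(t)$. Let $\pi$ be a prime element of $B$ with $\bar\pi=\pm\pi$. The subscript $(\pi)$ denotes localization at the ideal generated by $\pi$. The \emph{distance} from $P$ to $P'$ at $\pi$ is the length of $P'_{(\pi)}/(P'_{(\pi)}\cap P_{(\pi)})$. Both localizations are self-dual, so the distance is zero only if they are equal.

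\begin{lemma}\label{L:neighbor}
If $P_{(\pi)}\neq P'_{(\pi)}$, there are an isotropic line $\ell$ in $P_{(\pi)}/\pi P_{(\pi)}$ and a self-dual $B_{(\pi)}$-lattice $N$ with the following properties.
\begin{enumerate}
\item $N$ contains $P^\ell=\{y\in P_{(\pi)}: y\perp\ell \bmod \pi\}$ with colength one.
\item The distance from $N$ to $P'$ at $\pi$ is less than that from $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the least $k\geq1$ with $\pi^kP'_{(\pi)}\subseteq P_{(\pi)}$, and choose $x\in\pi^kP'_{(\pi)}$ outside $\pi P_{(\pi)}$. Then $\pi^2$ divides $\lambda(x,x)$. Let $\ell$ be spanned by $x$, and put $N=P^\ell+B_{(\pi)}\pi^{-1}x$. The pairing is integral on $N$, and $P^\ell$ has colength one in both $N$ and $P_{(\pi)}$. So $N$ is self-dual. Since $x\in\pi P'_{(\pi)}$, we have $P'_{(\pi)}\cap P_{(\pi)}\subseteq P^\ell$. In addition $\pi^{-1}x$ lies in $P'_{(\pi)}\cap N$ but not in $P_{(\pi)}$. This proves (2).
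\end{proof}

To move the line $\ell$ we use Eichler transformations. Let $L$ be a form over a commutative ring with involution. From now on $e,f$ is the usual basis of $H$, and $(x,y,w)$ denotes the vector $xe+yf+w$ of $H\oplus L$. For $u\in L$ and a scalar $c$ with $c+\bar c=\lambda(u,u)$, the maps
\[
T_{u,c}(x,y,w)=\bigl(x-\lambda(w,u)-cy,\ y,\ w+yu\bigr),\qquad \sigma(x,y,w)=(y,x,w)
\]
are isometries. We call their composites \emph{elementary}.

Over $\La[\delta^{-1}]$ the element $s=t/\delta$ satisfies $s+\bar s=1$. So every $u$ is allowed, with $c=s\lambda(u,u)$. Moreover, elementary isometries lift from $\La[\delta^{-1}]/p$ to $\La[\delta^{-1}]$ for each prime number $p$. Indeed, choose any lifts $u$ and $c$, and then add $s(\lambda(u,u)-c-\bar c)$ to $c$.

\begin{lemma}\label{L:modp}
Let $p$ be a prime number, $A=\La[\delta^{-1}]/p$, and $L=\one^r$ over $A$, with $r\geq0$. Every isotropic vector of $H\oplus L$ is carried to a multiple of $f$ by an elementary isometry.
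\end{lemma}

\begin{proof}
The field of fractions of $A$ is $K=\F_p(t)$. Let $S$ be the set of places consisting of $0$, $\infty$ and the zeros of $1+t^2$, so that $A$ is the ring of functions regular outside $S$. The involution preserves $S$ and exchanges $0$ and $\infty$. For nonzero $y\in A$ put
\[
\|y\|=\dim_{\F_p}A/yA=-\sum_{\mathfrak q\in S}\deg(\mathfrak q)\ord_{\mathfrak q}(y).
\]
Let $O\subseteq K$ consist of the functions that are regular on $S$ and vanish at $\infty$. Partial fractions give $K=A+O$. The formula for $\|\cdot\|$ has the following consequence.
\begin{equation}\label{E:small}
\text{If $x,y\in A$ are nonzero and $x/y\in O\cup\overline O$, then $\|x\|<\|y\|$.}
\end{equation}

The orbit of a nonzero isotropic vector contains vectors with $y\neq0$. This is clear if $x\ne0$, and if $x=y=0$ we first apply some $T_{u,c}$ with $\lambda(w,u)\neq0$. Choose $(x,y,w)$ in the orbit with $y\neq0$ and $\|y\|$ minimal. Applying a suitable $T_{u,c}$, we arrange that all coordinates of $\omega=w/y$ lie in $O$. Then $\nu=-\lambda(\omega,\omega)$ is regular on $S$ and vanishes at both $0$ and $\infty$.

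Isotropy says that $\xi=x/y$ satisfies $\xi+\bar\xi=\nu$. Therefore $g=\delta(\xi-s\nu)$ is self-conjugate, that is, $g\in\F_p(z)$. By partial fractions in $z$, write $g=g_0+g_1$, where $g_0\in\F_p[z,(z^2+4)^{-1}]$, and $g_1$ is regular at the zeros of $z^2+4$ and vanishes at $z=\infty$. As a function of $t$, the latter is regular on $S$ and vanishes at $0$ and $\infty$. The element $c=g_0/\delta$ of $A$ satisfies $c+\bar c=0$. After applying $T_{0,c}$, which fixes $y$ and $w$, we have
\[
\delta x/y=t\nu+g_1\in\overline O .
\]
If $x\neq0$, then \eqref{E:small} gives $\|x\|=\|\delta x\|<\|y\|$, and applying $\sigma$ contradicts minimality. So $x=0$.

Suppose that $w\neq0$. Choose a basis vector $u$ of $L$ with $a=\lambda(w,u)\neq0$. Then $a/y\in O$, so $\|a\|<\|y\|$. Choose $q\in A$ with $y/a-q\in O$. If this difference is zero, replace $q$ by $q-1$. In both cases $y-qa$ is nonzero and $\|y-qa\|\leq\|a\|$. Since $x=0$, the isometry $\sigma T_{\bar qu,c'}\sigma$, for any allowed $c'$, replaces $y$ by $y-qa$. This contradicts minimality again, so $w=0$.
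\end{proof}

\begin{proposition}\label{P:away}
A form of rank $n\geq2$ becomes isometric to $H\oplus\one^{n-2}$ over $\La[\delta^{-1}]$.
\end{proposition}

\begin{proof}
We work over $\La[\delta^{-1}]$, and use angle brackets around vectors for their span. Let $P'$ be the given form, and let $L=\one^{n-2}$. By Lemma~\ref{L:rational} there is a form $P\cong H\oplus L$ with $P\otimes\Q=P'\otimes\Q$. The localizations of $P$ and $P'$ differ at only finitely many primes, all of them rational. We induct on the sum of the distances. If it is zero, then $P=P'$.

Otherwise, apply Lemma~\ref{L:neighbor} at a prime $p$ to obtain $\ell$ and $N$. By Lemma~\ref{L:modp} and lifting, we can choose the decomposition $P=H\oplus L$ so that $f$ spans $\ell$. Put $U=\langle e,p^{-1}f\rangle$. Then $P^\ell=(pU\oplus L)_{(p)}$, and its dual is $(U\oplus L)_{(p)}$. The lattice $N$ lies between the two, and so corresponds to a line in $U_{(p)}/pU_{(p)}$. This line is isotropic for $p\lambda$, because $\lambda$ is integral on $N$.

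Now $(U,p\lambda)$ is a hyperbolic plane. By the case $r=0$ of Lemma~\ref{L:modp}, it has a hyperbolic basis $e',f'$ such that $f'$ spans our line. Put
\[
P^+=\langle pe',f'\rangle\oplus L .
\]
With the pairing $\lambda$, this is isometric to $H\oplus L$. It agrees with $P$ away from $p$, and its localization at $p$ is $N$. So $P^+$ is closer to $P'$, and the induction proceeds.
\end{proof}

At the prime $\delta$ a neighbor need not be isometric to the form we started with. The next lemma will show that it is at least decomposable.

\begin{lemma}\label{L:moddelta}
Let $L$ be a nonzero standard form. Every isotropic vector of $(H\oplus L)/\delta$ is carried into $H/\delta$ or into $L/\delta$ by an elementary isometry of $H\oplus L$.
\end{lemma}

\begin{proof}
Write $(\ ,\ )$ for the symmetric pairing on the $\Z[i]$-module $L/\delta$, and put $q(u)=\frac12(u,u)$. Let $L^{ev}$ consist of the $u$ for which $1+i$ divides $(u,u)$. It is a submodule containing $(1+i)(L/\delta)$. If $\tilde u\in L$ lifts $u\in L^{ev}$, then $\lambda(\tilde u,\tilde u)$ is a polynomial in $z$ with even constant term, and hence a trace. So for $u\in L^{ev}$ the map
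\[
T_u(x,y,w)=\bigl(x-(w,u)-q(u)y,\ y,\ w+yu\bigr)
\]
is induced by an elementary isometry.

We claim that for each $\omega\in(L/\delta)\otimes\Q$ there is a $u\in L^{ev}$ with $|q(\omega+u)|<1$. Recall that each complex number is within $1/\sqrt2$ of $\Z[i]$, and is closer than that unless it is congruent to $(1+i)/2$.

Suppose first that $L/\delta$ has a hyperbolic plane as a summand. Then $q(\omega)=\alpha\beta+\gamma$, where $\alpha$ and $\beta$ may be changed by arbitrary Gaussian integers. Arrange that $0<|\alpha|\leq1$, and then that $|\beta+\gamma/\alpha|\leq1/\sqrt2$. This proves the claim when $L$ has a summand $H$. It also does so for $L=E$, since $E/\delta$ has $q$ integral and contains the primitive isotropic vector $(1+2i)u_1-2u_2$. By Lemma~\ref{L:sums}, the remaining cases are $L=\one$ and $L=\langle1,-1\rangle$. Write $\omega=(1+i)(\alpha,\beta)$, with $\beta=0$ in the first case, so that $q(\omega)=i(\alpha^2-\beta^2)$. Again we may change the coordinates by Gaussian integers. We can make $|\alpha|^2+|\beta|^2<1$ unless both are congruent to $(1+i)/2$, and then we can make $\alpha=\beta$. The claim follows.

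Let $(x,y,w)$ be isotropic. If $y\neq0$, then $x/y=-q(w/y)$, so some $T_u$ makes $|x|<|y|$ without changing $y$. Apply $\sigma$ and repeat. The integer $|y|^2$ decreases, so we eventually reach $y=0$. After one more $\sigma$ the vector is $(0,y,w)$ with $w$ isotropic.

If $w=0$ we are done. Otherwise write $w=aw_0$ with $w_0$ primitive. Then $w_0\in L^{ev}$, and the maps $T_{kw_0}$ change $a$ by arbitrary multiples of $y$. The maps $\sigma T_u\sigma$ change $y$ by arbitrary multiples of $(1+i)a$, since $L/\delta$ is unimodular. Both kinds of map keep the first coordinate equal to zero. If $a$ and $y$ are nonzero, the first kind lets us arrange $|a|\leq|y|/\sqrt2$. If $a$ is still nonzero, the second kind then lets us arrange $|y|\leq|a|$. Repeating, we arrive at $a=0$ or $y=0$.
\end{proof}

\begin{theorem}\label{T:forms}
Every nonsingular hermitian form on a finitely generated free $\La$-module is isometric to $\one^n$, to $H^m$, or to $E\oplus H^{m-1}$.
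\end{theorem}

\begin{proof}
We induct on the rank $n$. Lemma~\ref{L:sums} and Theorem~\ref{T:two} cover $n\leq2$. Let $P'$ have rank $n\geq3$. By Proposition~\ref{P:away} there is a standard form $P$ with $P[\delta^{-1}]=P'[\delta^{-1}]$. Choose one whose distance to $P'$ at $\delta$ is minimal. If this distance is zero, then $P=P'$.

Otherwise take $\ell$ and $N$ from Lemma~\ref{L:neighbor}, and put $P^+=P[\delta^{-1}]\cap N$. This module lies between $\delta P$ and $\delta^{-1}P$, and it is the intersection of its localizations at the principal primes. So it is reflexive, and hence free. All these localizations are self-dual, so $P^+$ is a form. It is closer to $P'$ than $P$ is.

Since $P$ is standard of rank at least three, $P=H\oplus L$ with $L$ standard and nonzero. By Lemma~\ref{L:moddelta} we may choose this decomposition so that $\ell$ lies in the reduction of one summand. The other summand $Q$ is then orthogonal to $\ell$ modulo $\delta$, so $Q\subseteq P^+$. As $Q$ is nonsingular, $P^+=Q\oplus Q^\perp$. Both summands are forms of rank less than $n$, so $P^+$ is standard by induction and Lemma~\ref{L:sums}. This contradicts the choice of $P$.
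\end{proof}

\section{Classifying manifolds and embedding balls}\label{S:manifolds}
Throughout this section, $X$ is a closed nonorientable $4$-manifold with $\pi_1(X)\cong\Z$. Fix a generator $t$ and an orientation of the universal cover $\widetilde X$. We use the following theorem of Wang~\cite{Wang}; see also~\cite{SW}.
\begin{quote}
\emph{The module $\pi_2(X)$ is finitely generated and free over $\La$, and its intersection pairing $\lambda_X$ is nonsingular. Two such manifolds with isometric pairings and equal Kirby--Siebenmann invariants are homeomorphic.}
\end{quote}
The rank of $\lambda_X$ is $\chi(X)$, because $H_*(X;\Q(t))$ is concentrated in degree two. The form is even exactly when $\widetilde X$ is spin. Since $H^2(\Z;\Z/2)=0$, this is equivalent to $w_2(X)=0$.

We also need to remove hyperbolic summands. Suppose that $\lambda_X\cong P\oplus H$, and represent the basis of $H$ by framed immersed spheres. The self-intersection number $\mu$ of either sphere lies in $\La/\{a-\bar a\}$ and satisfies $\mu+\bar\mu=0$. It vanishes, since $\delta r=tr-\overline{tr}$ for $r\in R$. The group $\Z$ is good, so the sphere embedding theorem~\cite{FQ,DET} represents the first basis vector by a framed embedded sphere with a geometric dual. Surgery on this sphere yields a manifold with fundamental group $\Z$ and form $P$. It has the same Kirby--Siebenmann invariant as $X$, because $\ks$ is a bordism invariant.

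The next lemma is part of the stable theory in~\cite{Wang}. We include a direct proof.

\begin{lemma}\label{L:ks}
If $\lambda_X\cong H^m$, then $\ks(X)=0$.
\end{lemma}

\begin{proof}
By surgery we may assume that $\pi_2(X)=0$. Then $\widetilde X\simeq S^3$ by duality, and $X$ is homotopy equivalent to $S^1\ttimes S^3$. So $\widetilde X$ is properly homotopy equivalent to $S^3\times\R$, and hence homeomorphic to it~\cite{Fr}.

By topological transversality~\cite{FQ}, a map $X\to S^1$ inducing an isomorphism on $\pi_1$ may be chosen so that the preimage of a point is a closed $3$-manifold $Y$. Lift $Y$ to $\widetilde X$. Let $C$ be the region between $Y$ and $tY$, and let $V$ be the closed region on the other side of $Y$. Give $Y$ the orientation and spin structure it inherits as $\partial V$, and choose a smooth compact spin manifold $Z$ bounded by $Y$. Adding the end point to $V$ gives a compact spin submanifold of $S^4$, of signature zero, with boundary $Y$. Its union with $-Z$ is closed and spin, so $8$ divides the signature of $Z$.

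The deck transformation reverses the orientation of $\widetilde X$, and the spin structure of $\widetilde X$ is unique. So both ends of $C$ are copies of $-Y$ as spin manifolds. We may thus form the closed spin manifold $\widehat C=Z\cup C\cup Z$. As $C$ has signature zero, the signature of $\widehat C$ is divisible by $16$. For a closed spin manifold, $\ks$ is one eighth of the signature modulo two~\cite{FQ}. By additivity, $\ks(X)=\ks(C)=\ks(\widehat C)=0$.
\end{proof}

Let $|E_8|$ denote Freedman's closed simply connected manifold with form $E_8$. It has $\ks=1$.

\begin{corollary}\label{C:distinct}
We have $E_8\otimes\La\cong E\oplus H^3$, and $E\oplus H^{m-1}$ is never isometric to $H^m$. If $\lambda_X\cong E\oplus H^{m-1}$, then $\ks(X)=1$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{L:ks} to $(S^1\ttimes S^3)\conn|E_8|\conn k(S^2\times S^2)$. It shows that $(E_8\otimes\La)\oplus H^k$ is not hyperbolic for any $k\geq0$. The form $E_8\otimes\La$ is even, so by Theorem~\ref{T:forms} it is $E\oplus H^3$. It follows that $E$ is not stably hyperbolic. Finally, if $\lambda_X\cong E\oplus H^{m-1}$, then $X\conn|E_8|$ has hyperbolic form by Lemma~\ref{L:sums}. Hence $\ks(X)+1=0$.
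\end{proof}

\begin{theorem}\label{T:classification}
Two closed nonorientable $4$-manifolds with fundamental group $\Z$ are homeomorphic if and only if they have the same Euler characteristic $\chi$, the same Kirby--Siebenmann invariant $\ks$, and $w_2$ vanishes for both or for neither. If $w_2\neq0$, the possible values are $\chi\geq1$ with either $\ks$. If $w_2=0$, they are $\chi\geq0$ even with either $\ks$, except for $(\chi,\ks)=(0,1)$.
\end{theorem}

\begin{proof}
We combine Theorem~\ref{T:forms}, Lemma~\ref{L:ks} and Corollary~\ref{C:distinct}. If $w_2(X)\neq0$, then $\lambda_X\cong\one^{\chi}$ with $\chi\geq1$. If $w_2(X)=0$, then $\chi=2m$, and $\lambda_X$ is $H^m$ or $E\oplus H^{m-1}$ according as $\ks(X)$ is $0$ or $1$. So the three invariants determine the form, and Wang's theorem gives the homeomorphism. This also shows that the stated restrictions are necessary.

To realize the values with $w_2\neq0$, take connected sums of $S^1\ttimes S^3$ with copies of $\CP^2$ and at most one copy of Freedman's homotopy $\CP^2$ with $\ks=1$. For $w_2=0$ and $\ks=0$, use copies of $S^2\times S^2$ instead. For the remaining values, perform three surgeries on $(S^1\ttimes S^3)\conn|E_8|$ to obtain a manifold $X_E$ with form $E$, and take $X_E\conn(m-1)(S^2\times S^2)$.
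\end{proof}

In particular, two such manifolds that become homeomorphic after adding the same number of copies of $S^2\times S^2$ were homeomorphic to begin with.

\begin{theorem}\label{T:splitting}
A closed nonorientable $4$-manifold with fundamental group $\Z$ splits unless it is one of the three manifolds with $w_2=0$, $\ks=1$ and $\chi\in\{2,4,6\}$. These three do not split. Every such manifold with $\ks=0$ is smoothable and splits, and so has an intersection form extended from the integers.
\end{theorem}

\begin{proof}
In the previous proof, the models with $\ks=0$ are smooth, and those not involving $X_E$ split. By Theorem~\ref{T:classification},
\[
X_E\conn3(S^2\times S^2)\cong(S^1\ttimes S^3)\conn|E_8|,
\]
so $X_E\conn k(S^2\times S^2)$ splits for $k\geq3$. If it split for some $k\leq2$, its form would be extended from an even unimodular form over $\Z$ of rank at most six. Such a form has signature zero and is hyperbolic, contrary to Corollary~\ref{C:distinct}.
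\end{proof}

We note that the $3$-spheres obtained here are only locally flat, even when $X$ is smooth. We make no claim about smooth splittings.

We now return to Dehn's lemma. Write $B=S^1\ttimes B^3$ for the nonorientable $3$-ball bundle over the circle, so that $S^1\ttimes S^3$ is the double of $B$. Homotopic embedded circles in a $4$-manifold are ambiently isotopic, and their normal bundles are unique~\cite{FQ}. So any two circles generating $\pi_1(X)$ have exteriors that are homeomorphic by a map restricting to an $O(3)$-bundle map on the boundary.

\begin{corollary}\label{C:dehn}
Let $W$ be a compact $4$-manifold with $\partial W=S^1\ttimes S^2$, such that $\pi_1(\partial W)\to\pi_1(W)$ is an isomorphism. Then a fiber $S$ of $\partial W$ is null-homotopic in $W$. It fails to bound a properly embedded ball in $W$ if and only if $w_2(W)=0$, $\ks(W)=1$ and $\chi(W)\leq6$. In particular, $S$ bounds a locally flat ball whenever $W$ is smooth.
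\end{corollary}

\begin{proof}
Let $X=W\cup B$. It has fundamental group $\Z$ and the same three invariants as $W$. The core of $B$ lifts to a line joining the two ends of $\widetilde X$. So $H_3(\widetilde X)\to H_3(\widetilde X,\widetilde W)\cong\Z$ is onto, and a lift of $S$ is null-homologous in $\widetilde W$. By the Hurewicz theorem $S$ is null-homotopic.

If $S$ bounds a ball in $W$, then, as in~\cite{RR}, the union of this ball with a fiber of $B$ shows that $X$ splits. Conversely, suppose that $X\cong(S^1\ttimes S^3)\conn Z$. Comparing the core of $B$ with a standard circle gives a homeomorphism $W\cong B\conn Z$ that preserves the fibers of the boundary. So $S$ bounds a ball. Now apply Theorem~\ref{T:splitting}.
\end{proof}

Finally, the classification can be transplanted into any nonorientable manifold, with no hypothesis on the fundamental group.

\begin{corollary}\label{C:sums}
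Let $M$ be a nonorientable $4$-manifold. Let $Z$ and $Z'$ be closed simply connected $4$-manifolds whose intersection forms have the same rank and parity, and suppose that $\ks(Z)=\ks(Z')$. Then $M\conn Z$ and $M\conn Z'$ are homeomorphic. In particular, $M\conn Z$ is smoothable whenever $M$ is smooth and $\ks(Z)=0$.
\end{corollary}

\begin{proof}
Theorem~\ref{T:classification} gives the homeomorphism for $M=S^1\ttimes S^3$. Removing neighborhoods of generating circles, we obtain a homeomorphism $B\conn Z\to B\conn Z'$ that restricts to an $O(3)$-bundle map $\varphi$ of $\partial B$. The map $\varphi^{-1}$ extends linearly over $B$. Since $B$ is nonorientable, the annulus theorem~\cite{FQ} lets us isotope this extension, relative to the boundary, to be the identity on the ball used to form the connected sum. So $\varphi^{-1}$ extends over $B\conn Z$, and therefore $B\conn Z\cong B\conn Z'$ relative to the boundary. A neighborhood of an orientation-reversing circle in $M$ is a copy of $B$, which gives the first statement. For the second, take $Z'$ to be a connected sum of copies of $\CP^2$ or of $S^2\times S^2$.
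\end{proof}

When both forms are indefinite, the first statement is familiar: one splits the manifolds into standard summands and slides these around an orientation-reversing loop. The case where $Z$ is the $K3$ surface underlies Kreck's exotic nonorientable manifolds~\cite{Kreck}. That argument is unavailable for an indecomposable definite form such as the Leech lattice, to which Corollary~\ref{C:sums} also applies.

\begin{thebibliography}{99}
\bibitem{DET} S.~Behrens, B.~Kalm\'ar, M.~H. Kim, M.~Powell and A.~Ray (eds.), \emph{The disc embedding theorem}, Oxford University Press, 2021.
\bibitem{Cohn} P.~M. Cohn, \emph{On the structure of the $GL_2$ of a ring}, Publ. Math. IH\'ES \textbf{30} (1966), 5--53.
\bibitem{CP} A.~Conway and M.~Powell, \emph{Embedded surfaces with infinite cyclic knot group}, Geom. Topol. \textbf{27} (2023), 739--821.
\bibitem{Dj} D.~\v Z. Djokovi\'c, \emph{Hermitian matrices over polynomial rings}, J. Algebra \textbf{43} (1976), 359--374.
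\bibitem{Fr} M.~H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.
\bibitem{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.
\bibitem{FHMT} S.~Friedl, I.~Hambleton, P.~Melvin and P.~Teichner, \emph{Non-smoothable four-manifolds with infinite cyclic fundamental group}, Int. Math. Res. Not. (2007); arXiv:math/0611077.
\bibitem{HKT} I.~Hambleton, M.~Kreck and P.~Teichner, \emph{Nonorientable $4$-manifolds with fundamental group of order $2$}, Trans. Amer. Math. Soc. \textbf{344} (1994), 649--665.
\bibitem{HT} I.~Hambleton and P.~Teichner, \emph{A non-extended hermitian form over $\Z[\Z]$}, Manuscripta Math. \textbf{93} (1997), 435--442.
\bibitem{HM} M.~Hazewinkel and C.~F. Martin, \emph{A short elementary proof of Grothendieck's theorem on algebraic vectorbundles over the projective line}, J. Pure Appl. Algebra \textbf{25} (1982), 207--211.
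\bibitem{Kaw1} A.~Kawauchi, \emph{Splitting a $4$-manifold with infinite cyclic fundamental group, revised}, J. Knot Theory Ramifications \textbf{22} (2013), 1350081.
\bibitem{Kaw2} A.~Kawauchi, \emph{Splitting a $4$-manifold with infinite cyclic fundamental group, revised in a definite case}, J. Knot Theory Ramifications \textbf{23} (2014), 1450029.
\bibitem{Khan} Q.~Khan, \emph{Cancellation for $4$-manifolds with virtually abelian fundamental group}, Topology Appl. \textbf{220} (2017), 14--30.
\bibitem{Kn} M.~Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. \textbf{8} (1957), 241--250.
\bibitem{Kreck} M.~Kreck, \emph{Some closed $4$-manifolds with exotic differentiable structure}, Algebraic topology, Aarhus 1982, Lecture Notes in Math. \textbf{1051}, Springer, 1984, 246--262.
\bibitem{Lam} T.~Y. Lam, \emph{Serre's problem on projective modules}, Springer, 2006.
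\bibitem{OM} O.~T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.
\bibitem{RR} A.~Ray and D.~Ruberman, \emph{Four-dimensional analogues of Dehn's lemma}, J. Lond. Math. Soc. \textbf{96} (2017), 111--132; arXiv:1608.08654.
\bibitem{Se} C.~S. Seshadri, \emph{Triviality of vector bundles over the affine space $K^2$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{44} (1958), 456--458.
\bibitem{SW} R.~Stong and Z.~Wang, \emph{Self-homeomorphisms of $4$-manifolds with fundamental group $\Z$}, Topology Appl. \textbf{106} (2000), 49--56.
\bibitem{Swan} R.~G. Swan, \emph{Projective modules over Laurent polynomial rings}, Trans. Amer. Math. Soc. \textbf{237} (1978), 111--120.
\bibitem{Torres} R.~Torres, \emph{Topological classification of certain nonorientable $4$-manifolds with cyclic fundamental group of order $2$ mod $4$}, arXiv:2601.05132.
\bibitem{Wang} Z.~Wang, \emph{Classification of closed nonorientable $4$-manifolds with infinite cyclic fundamental group}, Math. Res. Lett. \textbf{2} (1995), 339--344.
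\end{thebibliography}
\end{document}
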